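\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Growth law for the resonant connectivity of disordered two-particle states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how many resonant links an on-site interaction creates between two-particle states of a chain with weak disorder $W$ and small next-nearest-neighbor hopping $t$. Away from the band edges, and up to powers of $\ln W^{-1}$, the mean connectivity at total energy $E$ obeys $1+K\simeq(|E-E_*|+W\sqrt{|t|}+W^2)^{-1}$, with $E_*=12t+O(t^3)$. The upper and lower bounds are both proved for the microscopic model. For $t=0$ the peak connectivity grows like the single particle localization length $\xi_1$. Breaking particle-hole symmetry lowers the peak to $(\xi_1/|t|)^{1/2}$. This proves, at the level of the connectivity, the suppression conjectured by Krimer and Flach, and shows that a power law survives at one shifted energy.
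\end{abstract}

\maketitle

{\it Introduction.---}
How an interaction affects Anderson localization \cite{anderson} is a hard question even for two particles in a chain. Shepelyansky and Imry predicted a pair localization length $\xi_2\sim\xi_1^2$ by treating the single particle eigenstates (SPE) as random vectors \cite{shep,imry}. Ponomarev and Silvestrov pointed out that SPE almost conserve momentum, and estimated that a generic pair state is resonant with about $\ln\xi_1$ others \cite{ps}. Momentum conservation also governs the Breit-Wigner width \cite{bw}. Krimer and Flach \cite{kf} computed the connectivity $K$, the number of resonant partners of a Fock state. They found that it grows at weak disorder along the antidiagonal of zero total energy. They also suspected resonant loops, and conjectured that next-nearest-neighbor hopping weakens the trend to delocalization. Later computations of $\xi_2$ reached weaker disorder \cite{frahm,taming}. To our knowledge the growth law of $K$ has not been derived, and the conjecture has not been tested.

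In this work we prove that, up to logarithmic factors,
\begin{equation}
1+K(E)\simeq\frac1\Omega,\qquad \Omega=|E-E_*|+W\sqrt{|t|}+W^2 ,
\label{law}
\end{equation}
where $E_*/2$ is the energy at the inflection point of the dispersion. The difficulty is that the overlap integral and the energy mismatch of a link depend on the same potential. We make no independence assumption. The upper bound rests on an estimate for small energy mismatches, obtained from convexity. The lower bound follows from the positivity of the overlap matrix.

{\it Model.---}
We consider two bosons with
\begin{equation}
\hat{\cal H}=\sum_{x,y}h_{xy}\hat b_x^+\hat b_y+\frac U2\sum_x\hat b_x^+\hat b_x^+\hat b_x\hat b_x,\qquad
h=S+S^{-1}+t(S^2+S^{-2})+\epsilon .
\end{equation}
Here $S$ is the lattice shift, $U\neq0$ is fixed, and the $\epsilon_x$ are independent and uniform in $[-W/2,W/2]$. Ref.~\cite{kf} treats $t=0$. We put $\xi=W^{-2}$, which is proportional to $\xi_1$, and $\ell=\ln\xi$. The chain is open, centered at $x=0$, and has any length $N\ge\xi^2$.

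Each energy $\lambda$ is assigned a momentum $k$ through $\lambda=e(k)=2\cos k+2t\cos2k$. We fix an arbitrarily small $\kappa\in(0,\pi/4)$. The {\it bulk} is $\kappa\le k\le\pi-\kappa$, and the {\it wide bulk} is defined with $\kappa/2$ instead. We assume $|t|\le t_0$, where $t_0$ is small but depends only on $\kappa$.

We write $X\lesssim Y$ if $X\le\ell^CY$ for small $W$, and $X\simeq Y$ if also $Y\lesssim X$. Constants $c,C>0$ never depend on $W,t,E,N$. When we choose a length $\xi\ell^{-\gamma}$ with large $\gamma$, the exponents $C$ in the error terms do not depend on $\gamma$. The symbol $\asymp$ means equality up to constant factors. A statement holds {\it typically} if it fails with probability smaller than every power of $W$. Errors of that size are called negligible.

{\it One particle.---}
Let $\Lambda$ consist of the central $V=\lceil\xi\ell^3\rceil$ sites. This is a localization volume, enlarged logarithmically to contain the tails. A normalized bulk SPE $A^{(\nu)}$ is {\it resident} if more than half of its weight lies in $\Lambda$. There are at most $2V$ resident SPE, so atypical samples contribute negligibly to all counts below.

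Close the central $3V$ sites into a ring. The Appendix shows that typically:

(i) distinct resident SPE coincide with distinct eigenstates of the ring, up to negligible errors in norm and energy;

(ii) the other bulk SPE together have negligible weight on $|x|\le\xi$.

Take a ring eigenstate $A$ in the wide bulk and continue it periodically. With $Y=S+S^{-1}-2\cos k$, $m=1+4t\cos k$ and $B=m+tY$ we have $h-e(k)=YB+\epsilon$. The kernel of $B^{-1}$ is $O(2^{-|x-y|})$. For $\chi=BA/m$ the eigenvalue equation gives
\begin{equation}
Y\chi=-\epsilon A/m,\qquad A=\chi+(t/m)B^{-1}\epsilon A .
\label{chi}
\end{equation}
Define the complex envelope $z_x$ by $\chi_x={\rm Re}\,z_xe^{ikx}$ and $\chi_{x-1}={\rm Re}\,z_xe^{ik(x-1)}$. Then
\begin{equation}
z_{x+1}-z_x=\frac{i\epsilon_xA_xe^{-ikx}}{m\sin k}=\epsilon_xN_xz_x+O(W^2\bar A),
\label{rec}
\end{equation}
where $\bar A=\max|A_x|$ and $N_x$ is a bounded, nonrandom, real-linear map. For $t=0$ such envelopes are known to have a Brownian scaling limit \cite{kvv}. We need the following bounds, which typically hold for all these eigenstates at once:
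\begin{gather}
|z_x|\lesssim W,\qquad |A_x-\chi_x|\lesssim W^2,\qquad |z_x-z_y|\lesssim W^2|x-y|^{1/2},
\label{env}\\
\Big|\sum_x\epsilon_xe^{i\omega x}F_x\Big|\lesssim W^r .
\label{mart}
\end{gather}
Here $\omega$ is any real number, the sum runs once around the ring, and $F_x$ is a product of $r\le4$ envelopes or their conjugates.

To prove them, take a block of $L=\lfloor\xi\ell^{-4}\rfloor$ sites starting at $x_0$. Let ${\cal T}_x$ be the ordered product of $1+\epsilon_yN_y$ over $x_0\le y<x$. At fixed $k$ this is a martingale, and its increments are $O(W)$ until $\|{\cal T}_x-1\|$ exceeds $1/2$. Azuma's inequality \cite{as} gives
\begin{equation}
\|{\cal T}_x-1\|\le C\ell W\sqrt{x-x_0}\le C/\ell
\label{T}
\end{equation}
with failure probability $O(e^{-c\ell^2})$. It also bounds by $O(1)$ the partial sums of $\epsilon_xe^{i\omega x}$ times up to four entries of such matrices, with arbitrary fixed momenta. A union bound covers all blocks, and all momenta and $\omega$ on a grid of spacing $W^{10}$. Interpolation adds $O(W^3)$, so the bounds also hold at the random eigenvalues.

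Now write $z_x={\cal T}_x\zeta_x$. By (\ref{rec}), $|\zeta_{x+1}-\zeta_x|\le CW^2\bar A$, and hence $|z_x-z_{x_0}|\le C\ell W\sqrt{x-x_0}\,\bar A$. If the block starts at the maximum of $|A|$, normalization gives $1\ge cL\bar A^2$. This proves (\ref{env}). Summation by parts against the slowly varying $\zeta_x$ bounds the contribution of one block to (\ref{mart}) by $\lesssim W^r$. There are $\lesssim1$ blocks, so (\ref{mart}) follows.

We draw two consequences, both valid typically.

(iii) {\it An interval of length $W^2$ in the wide bulk contains $\lesssim1$ levels of the ring.}

Cut the ring into blocks of length $\xi\ell^{-\gamma}$. The piecewise standing waves with the central momentum of the interval form a space of dimension $d\lesssim1$. For large $\gamma$, Eq.~(\ref{env}) puts each eigenstate in question within distance $1/2$ of this space. By Bessel's inequality there are at most $4d/3$ of them.

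(iv) {\it Let $w=\ell^{\gamma_0}W^2$ with $\gamma_0$ large. For every phase $\alpha$ and every $\lambda$ lying at least $w$ inside the bulk, some resident SPE has $|\lambda_\nu-\lambda|\le w/2$ and $|{\rm Re}\,z^{(\nu)}_0e^{-i\alpha}|\gtrsim W$.}

Put $\lambda=e(k)$, $L'=\lfloor\ell/w\rfloor$ and $\vartheta_x=\max(0,1-|x|/L')$. Let $\tilde\chi$ solve $Y\tilde\chi=-\epsilon\tilde\chi/m$ with envelope $e^{i\alpha}$ at $x=0$. This envelope evolves exactly by ${\cal T}$, so (\ref{T}) applies. The trial state $\Psi=mB^{-1}\vartheta\tilde\chi$ has negligible weight outside $|x|\le\xi$ and satisfies
\[
\Psi-\vartheta\tilde\chi=-tB^{-1}Y\vartheta\tilde\chi,\qquad
(h-\lambda)\Psi=\epsilon(\Psi-\vartheta\tilde\chi)+m[Y,\vartheta]\tilde\chi .
\]
The first vector has norm $O(W\sqrt{L'})$. Thus $\|\Psi\|^2\asymp L'$ and $\|(h-\lambda)\Psi\|\le C\|\Psi\|/L'$. Half of the weight of $\Psi$ therefore lies on SPE with $|\lambda_\nu-\lambda|\le C/L'\le w/2$. By (ii) only resident SPE matter, and by (i) and (iii) at most $\ell^C\xi/L'$ of them are involved. One of them has $|\Psi\cdot A^{(\nu)}|\ge\ell^{-C}WL'$. On the other hand, since $\vartheta$ is even, (\ref{env}) and (\ref{T}) give
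\[
\Psi\cdot A^{(\nu)}=\tfrac12{\rm Re}\big(z_0^{(\nu)}e^{-i\alpha}\big)\sum_x\vartheta_x\cos[(k_\nu-k)x]+O(\ell^{C-\gamma_0/2}WL').
\]
This proves (iv). We now fix $\gamma_0$, and later constants may depend on it.

{\it Two particles.---}
A Fock state $a=\{\nu_1,\nu_2\}$ is an unordered pair of resident SPE. Following Ref.~\cite{kf}, it is linked to a different state $a'=\{\nu_3,\nu_4\}$ if
\begin{equation}
|\Delta|<|UI_{aa'}|,\qquad
\Delta=\lambda_{\nu_1}+\lambda_{\nu_2}-\lambda_{\nu_3}-\lambda_{\nu_4},\qquad
I_{aa'}=\sum_x\prod_{i=1}^4A^{(\nu_i)}_x .
\end{equation}
Let $K_a$ be the number of links of $a$. The shell at energy $E$ consists of the ${\cal N}$ states with $|\lambda_{\nu_1}+\lambda_{\nu_2}-E|\le w$. We take $|E|\le4\cos2\kappa$. Then (iii) and (iv) give ${\cal N}\simeq\xi$ typically. The mean connectivity is
\begin{equation}
K(E)=\Big\langle\sum_{a\in{\rm shell}}K_a\Big\rangle\Big/\langle{\cal N}\rangle ,
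\end{equation}
where the brackets denote the disorder average. We define $E_*=2e(k_*)$ by $e''(k_*)=0$.

The scale $\Omega$ comes from the shape of the curve $e(k_1)+e(k_2)=E$ in the wide bulk. Put $k_{1,2}=P/2\pm p$. Since $|e'|\asymp1$, the curve is a graph $P(p)$ with $|dk_{1,2}/dp|\asymp1$. With $\sigma=\cos(P/2)$ and $\tau=\cos p\ge c$ it reads
\begin{equation}
\sigma\tau+t(2\sigma^2-1)(2\tau^2-1)=E/4 .
\label{shell}
\end{equation}
Subtracting this equation at two points gives
\begin{equation}
|P(p)-P(p')|\asymp|\tau-\tau'|\,|Z|,\qquad Z=\sigma+2t(2\sigma^2-1)(\tau+\tau').
\label{Z}
\end{equation}
If $|E|\ge40|t|$, then $|Z|\asymp|E|$. Otherwise $\sigma=O(t)$, and solving (\ref{shell}) yields
\begin{equation}
{\cal Z}\equiv\frac{\tau Z}{t}=\frac E{4t}-1-2\tau\tau'+O(t^2).
\label{calZ}
\end{equation}
The first derivatives of the remainder in $\tau$, $\tau'$ and $E/4t$ are also $O(t^2)$. At $\tau=\tau'=1$ the condition $Z=0$ is exactly $e''(P/2)=0$. Hence $E_*=12t+O(t^3)$, and the value ${\cal Z}_0$ at this point obeys $|{\cal Z}_0|\asymp|E-E_*|/|t|$. In both cases
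\begin{equation}
|dP/dp|\le C|p|\,\big(|E-E_*|+|t|p^2\big).
\label{slope}
\end{equation}

We also need the area of the set on which momentum is conserved:
\begin{equation}
{\cal A}\equiv{\rm area}\{(p,p'):|P(p)-P(p')|\le W^2\}\lesssim W^2/\Omega .
\label{area}
\end{equation}
This is trivial if $\Omega\asymp W^2$. For $|E|\ge40|t|$ it holds because $\Omega\asymp|E|+W^2$ and the set $|p^2-p'^2|\le d$ has area $O(d\ln(2+1/d))$.

For $|E|<40|t|$ put $\delta=W^2/|t|$, $u=1-\tau$ and $u'=1-\tau'$. By symmetry take $u\le u'$. The condition implies $(u'-u)|{\cal Z}|\le C\delta$, and the area element is $\asymp du\,du'/\sqrt{uu'}$. By (\ref{calZ}), $\partial_u{\cal Z}$ and $\partial_{u'}{\cal Z}$ are positive and $\asymp1$. The region $u'\le c|{\cal Z}_0|$ has $|{\cal Z}|\asymp|{\cal Z}_0|$ and contributes $\lesssim\min(|{\cal Z}_0|,\delta/|{\cal Z}_0|)$. The region $u'\le W^4$ contributes $O(W^4)$.

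Cut the rest into $O(\ell)$ strips $v\le u'\le2v$, each of area $O(v)$. Where $u\le u'/2$, the condition confines $u'$ to an interval of length $C\delta/v$ and gives area $O(\delta/v)$. Where $u>u'/2$, we use the coordinates $(u'-u,{\cal Z})$, whose Jacobian is $\asymp1$, and obtain $\lesssim\delta/v$. A strip thus contributes $\lesssim\min(v,\delta/v)$, with $v\ge c|{\cal Z}_0|$. Every contribution is $\lesssim\delta/(|{\cal Z}_0|+\sqrt\delta)$, which proves (\ref{area}).

{\it Overlap integrals and energy mismatch.---}
Let $\|\omega\|$ be the distance from $\omega$ to $2\pi\mathbb Z$, and let $q=\min\|k_1\pm k_2\pm k_3\pm k_4\|$ over all signs. Typically all bulk overlap integrals of the ring obey
\begin{equation}
|I|\lesssim\frac{W^4}{q+W^2}.
\label{I}
\end{equation}
This is a rigorous form of the estimate of Ref.~\cite{ps}. To derive it, insert the second relation of (\ref{chi}) into $I$. Terms with two or more factors $\epsilon$ are $\lesssim VW^6\lesssim W^4$. In terms with one factor $\epsilon_y$, replace $A_y$ by $\chi_y$ and move all envelopes to the site $y$. By (\ref{rec}) and the decay of $B^{-1}$ this costs $\lesssim W^4$, and what remains is $\lesssim W^4$ by (\ref{mart}). The terms without $\epsilon$ are sums $\sum_xe^{i\omega x}F_x$ with $r=4$ and $\|\omega\|\ge q$. They are $\lesssim W^2$ by (\ref{env}). They are also $\lesssim W^4/q$, by summation by parts followed by (\ref{rec}) and (\ref{mart}).

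The resonance width (\ref{I}) can be far below the single particle level spacing $W^2$, so (iii) is not enough to count links. Tile the bulk by energy cells of length $\asymp W^2$. Call four cells with central momenta $k_i$ {\it regular} if for some $j$
\begin{equation}
\|2k_j+2k_i\|\ge\ell^{\gamma_1}W^2\ \ \text{for all }i,\qquad
\|2k_j-2k_i\|\ge\ell^{\gamma_1}W^2\ \ \text{for all }i\neq j .
\label{reg}
\end{equation}
For a large fixed $\gamma_1$ we show that the ring levels in regular cells satisfy
\begin{equation}
\big\langle\#\{(\nu_1,\dots,\nu_4):\lambda_{\nu_i}\in\text{cell }i,\ |\Delta|\le\eta\}\big\rangle\lesssim\eta/W^2
\qquad\text{for }\eta\ge W^4 .
\label{wegner}
\end{equation}
Linear combinations and decorrelation of Anderson levels were studied at fixed disorder in Refs.~\cite{fks,klopp}, and the use of the gradient with respect to the potential is familiar from there. Here the power of $W$ is essential.

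The first step is to show that $\Delta$ responds to the potential. Let $\rho_\nu(x)=(A^{(\nu)}_x)^2$ and $\varsigma=(1,1,-1,-1)$. Then $g_x\equiv\partial\Delta/\partial\epsilon_x=\sum_i\varsigma_i\rho_{\nu_i}(x)$. At some site the envelope of $\nu_j$ has a value $z$ with $|z|^2\ge c/V$. Average $g_xe^{-2ik_{\nu_j}x}$ over $\xi\ell^{-\gamma}$ sites around it. By (\ref{env}) and (\ref{reg}) the result is
\[
\varsigma_jz^2/4+O\big(\ell^CW^2[\ell^{-\gamma/2}+\ell^{\gamma-\gamma_1}]\big).
\]
Choosing first $\gamma$ and then $\gamma_1$ large, we get $\sum_x|g_x|\gtrsim1$, while $|g_x|\lesssim W^2$. Put $s_x=(W^2/4-\epsilon_x^2)/2\ge0$. Typically at most $CV\ell^{-\gamma'}$ sites have $s_x<\ell^{-\gamma'}W^2$. For large $\gamma'$ they carry less than half of $\sum_x|g_x|$. The Schwarz inequality on the other sites gives
\begin{equation}
\Gamma\equiv\sum_xs_xg_x^2\gtrsim W^4 .
\label{Gamma}
\end{equation}

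The second step is an integration by parts, analogous to Tanaka's formula for local times. By (iii) we may assume $\eta\le W^2$. We may also assume $|\Delta|=O(W^2)$ on the cells, since otherwise the count is zero. Let $f(\lambda_1,\dots,\lambda_4)\ge0$ be a cutoff, smooth on the scale $W^2$, which equals one on the four cells and vanishes beyond their neighbors. The function $\Phi=f\sqrt{\Delta^2+\eta^2}$ has
\begin{equation}
\partial_i\Phi=O(1),\qquad
\partial_i\partial_j\Phi=\varsigma_i\varsigma_j\,\frac{f\eta^2}{(\Delta^2+\eta^2)^{3/2}}+O(W^{-2}).
\label{Phi}
\end{equation}
The sum $X=\sum_{\nu_1\dots\nu_4}\Phi(\lambda_{\nu_1},\dots,\lambda_{\nu_4})$ is smooth in $\epsilon$, because it is a Fourier integral of products of traces ${\rm Tr}\,e^{i\omega h}$. Since $ds_x/d\epsilon_x=-\epsilon_x$ and $s_x$ vanishes at $\pm W/2$, we have Stein's identity
\begin{equation}
\Big\langle\sum_xs_x\frac{\partial^2X}{\partial\epsilon_x^2}\Big\rangle=\Big\langle\sum_x\epsilon_x\frac{\partial X}{\partial\epsilon_x}\Big\rangle .
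\label{stein}
\end{equation}
The right side is $\lesssim W^2$. Indeed, $X$ has $\lesssim1$ nonzero terms by (iii), and $|\sum_x\epsilon_x\rho_\nu(x)|\lesssim W^2$ by (\ref{env}) and (\ref{mart}). The spectrum is almost surely simple, and second order perturbation theory gives
\begin{equation}
\frac{\partial^2X}{\partial\epsilon_x^2}=\sum_{\nu_1\dots\nu_4}\Big[\sum_{i,j}\partial_i\partial_j\Phi\,\rho_{\nu_i}\rho_{\nu_j}
+\sum_i\sum_{\mu\ne\nu_i}\rho_{\nu_i}\rho_\mu\,
\frac{\partial_i\Phi-\partial_i\Phi|_{\nu_i\to\mu}}{\lambda_{\nu_i}-\lambda_\mu}\Big],
\label{second}
\end{equation}
where we symmetrized in $\nu_i$ and $\mu$.

Close levels can make the quotient in (\ref{second}) large, but only with a positive sign. By (\ref{Phi}), $\partial_i^2\Phi\ge-CW^{-2}$, so the quotient is at least $-C/(|\lambda_{\nu_i}-\lambda_\mu|+W^2)$. It vanishes unless the other three levels, and one of these two, lie in the range of the cutoff. For a level $\nu$ in that range, (\ref{env}) and (iii) give
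\[
\sum_xs_x\rho_\nu\rho_\mu\lesssim W^4\quad\text{for every }\mu,\qquad
\sum_\mu\frac1{|\lambda_\nu-\lambda_\mu|+W^2}\lesssim W^{-2}.
\]
Levels outside the wide bulk contribute only $O(V)$ to the last sum. Thus the negative part of the quotients contributes $\lesssim W^2$ to the left side of (\ref{stein}). So does the $O(W^{-2})$ term of (\ref{Phi}). In atypical samples all these error terms are bounded by a power of $\xi$, and their average is negligible. We conclude that
\[
\Big\langle\sum_{\nu_1\dots\nu_4}\frac{f\,\eta^2\,\Gamma}{(\Delta^2+\eta^2)^{3/2}}\Big\rangle\lesssim W^2 .
\]
All terms are nonnegative. By (\ref{Gamma}), each quadruple counted in (\ref{wegner}) typically contributes $\gtrsim W^4/\eta$. This proves (\ref{wegner}).

{\it Connectivity.---}
We can now prove the precise form of (\ref{law}).

{\bf Theorem.} {\it Fix $\kappa$, $U\ne0$ and a sufficiently large $\gamma_0$. There are $t_0,W_0,C>0$ such that
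\begin{equation}
\ell^{-C}/\Omega\le1+K(E)\le\ell^{C}/\Omega
\label{thm}
\end{equation}
for all $0<W<W_0$, $|t|\le t_0$, $|E|\le4\cos2\kappa$ and $N\ge\xi^2$.}

We begin with the upper bound. By (i) we may count on the ring. By (\ref{I}), both ends of a link have energies within $\lesssim W^2$ of $E$. The relevant quadruples of cells can therefore be assigned to points $(p,p')$ of a grid of spacing $W^2$, with $\lesssim1$ quadruples per point. By (\ref{I}) and (\ref{wegner}), a regular quadruple carries on average $\lesssim W^2/(q+W^2)$ links. By (iii), any quadruple carries $\lesssim1$ links.

In an irregular quadruple, (\ref{reg}) fails for both $j=1$ and $j=3$. One of the following then holds to accuracy $\lesssim W^2$:

(a) $k_1=k_2$, or $k_3=k_4$, or some $k_i=\pi/2$, or one of $k_1,k_2$ equals one of $k_3,k_4,\pi-k_3,\pi-k_4$;

(b) $k_1+k_2=k_3+k_4=\pi$.

Case (a) covers $\lesssim\xi$ grid points, because $|dk_{1,2}/dp|\asymp1$. In case (b) we have $q\lesssim W^2$, so the bound for regular cells remains true. Hence
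\begin{equation}
\Big\langle\sum_aK_a\Big\rangle\lesssim\xi+\xi\iint\frac{dp\,dp'}{q(p,p')+W^2}.
\label{upper}
\end{equation}
Here $q(p,p')$ is the smallest of the numbers $\|Q(p)\pm Q'(p')\|$, where each of $Q,Q'$ is one of the functions $P(p)$ and $2p$. Cut the circle into equal bins of width between $W^2/2$ and $W^2$. Let $m_Q(i)$ be the measure of the set of $p$ with $Q(p)$ in bin $i$. Young's convolution inequality bounds the integral by $CW^{-2}\ell\max_Q\sum_im_Q(i)^2$. The last sum is $O(W^2)$ for $Q=2p$ and at most ${\cal A}$ for $Q=P$. By (\ref{area}), the right side of (\ref{upper}) is $\lesssim\xi/\Omega$. Division by $\langle{\cal N}\rangle\simeq\xi$ gives the upper bound.

The lower bound is trivial unless $\Omega\le\ell^{-C_1}$, with $C_1$ as large as we wish. In that case we construct the links in every typical sample. Put $p_0^2=c_0\min(1,\Omega/|t|)$, with $p_0^2=c_0$ for $t=0$. We take $c_0$ so small that the arc $p_0\le p\le2p_0$ lies well inside the bulk. Note that $p_0^2\Omega\ge c_0W^2$ and $p_0\gg w$. Cut this arc into $J=\lceil p_0^2\Omega/W^2\rceil$ equal pieces. By (\ref{slope}), $P$ varies by $O(W^2)$ on each piece.

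Mark points along the arc at spacing $Cw$. For each point use (iv) twice. First choose an SPE $\mu$ near $e(k_1)$. Then choose $\nu$ near $e(k_2)$ with $\alpha=-\arg z_0^{(\mu)}$. Each piece yields a cluster of
\begin{equation}
M\gtrsim\frac1{p_0\Omega}
\label{M}
\end{equation}
shell states, and all the chosen states are distinct. In a cluster, $k_\mu+k_\nu=P+O(w)$ with a common $P$, and $|{\rm Re}\,z_0^{(\mu)}z_0^{(\nu)}|\gtrsim W^2$.

The overlap integrals are the scalar products of the vectors $\varphi_a(x)=A_x^{(\mu)}A_x^{(\nu)}$. With $L''=\lfloor\xi\ell^{-\gamma}\rfloor$, Eq.~(\ref{env}) gives
\[
\sum_{|x|\le L''}\varphi_a(x)\cos Px=\tfrac12{\rm Re}\big(z_0^{(\mu)}z_0^{(\nu)}\big)\sum_{|x|\le L''}\cos^2Px
+O\big(\ell^CW^2L''[\ell^{-\gamma/2}+\ell^{\gamma_0-\gamma}]\big).
\]
The part of $\varphi_a$ with momentum $k_\mu-k_\nu$ is included in the error, since it produces only the nonzero frequencies near $2k_\mu$ and $2k_\nu$. The sum of $\cos^2Px$ is at least $cL''$ for every $P$. For large $\gamma$, all $\varphi_a$ of a cluster therefore have a projection of modulus at least $\beta\gtrsim W$ on one common unit vector.

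Add $n$ of these vectors, with signs that align their projections. Taking the squared norm gives
\[
n^2\beta^2\le n\max_aI_{aa}+n^2\max_{a\ne a'}|I_{aa'}| .
\]
Since $I_{aa}\lesssim W^2$, there is an $n\lesssim1$ for which any $n$ states include a pair with $|I_{aa'}|\ge\beta^2/2$. The energy range of the shell splits into $\lesssim1$ intervals shorter than $|U|\beta^2/2$. By the pigeonhole principle there is an $n_0\lesssim1$ such that {\it any $n_0$ states of a cluster include a linked pair with $|I|\ge\beta^2/2$}.

Tur\'an's theorem \cite{as} states that a graph on $M$ vertices without $n_0$ mutually unlinked vertices has mean degree at least $M/n_0-1$. For large $C_1$ we have $M\ge2n_0^2$, and so
\[
\sum_aK_a\gtrsim JM^2\gtrsim\xi/\Omega .
\]
This completes the proof of (\ref{thm}).

For the model of Ref.~\cite{kf} the theorem gives $1+K(E)\simeq(|E|+1/\xi_1)^{-1}$. On the antidiagonal $K\simeq\xi_1$. At any fixed $E\ne0$ the growth is at most a power of $\ln\xi_1$, in line with Ref.~\cite{ps}. The values $5.4$, $12$ and $25$ published in Ref.~\cite{kf} for $W=0.75$, $0.5$ and $0.35$ correspond to $KW^2=3.0$, $3.0$ and $3.1$. They refer to a central reference state rather than the whole shell, but they show the same exponent.

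The construction also settles the size of the overlap integrals on this shell. For $t=E=0$ it produces $\gtrsim\xi^2$ pairs with $|I|\gtrsim W^2$, out of $\simeq\xi^2$ pairs. Together with (\ref{I}) this shows that the mean of $|I|$ is $\simeq1/V$. The estimate $3/(4V^2)$ of Ref.~\cite{kf}, which averages over phases, therefore does not describe the moduli that enter the resonance condition.

For $|t|\ge W^2$ the peak is $\max_EK\simeq(\xi_1/|t|)^{1/2}$, while $1+K(0)\simeq1/|t|$. The suppression thus begins at a hopping of order $1/\xi_1$, up to logarithms. At $E_*$ the network is very inhomogeneous for fixed $t$: by (\ref{M}) it contains states with $K_a\gtrsim\xi_1^{3/4}|t|^{-1/4}$.

Finally, loops are abundant. By Ramsey's bound \cite{as}, any $n_0^2$ vertices contain a triangle or $n_0$ mutually unlinked vertices, and the second option is excluded in a cluster. For $\Omega\le\ell^{-C_1}$ the shell therefore contains $\gtrsim JM^3\gtrsim\xi/\Omega^2$ triangles. Independent, equally likely links with the same mean degree would produce $\simeq\Omega^{-3}$ triangles, which is fewer by a factor $\xi\Omega$.

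\section{Conclusions}

We have derived the weak disorder law of the resonant connectivity, including its dependence on energy and on the breaking of particle-hole symmetry. The peak exponent in $\xi_1$ is $1$ for nearest-neighbor hopping and $1/2$ for any small fixed $t\ne0$. At every other fixed energy it is $0$. This establishes the suppression conjectured in Ref.~\cite{kf} for the connectivity, as well as the resonant loops suspected there.

The theorem leaves the powers of the logarithm undetermined. It concerns shell averages within a localization volume, and excludes SPE in an arbitrarily thin fixed layer at the band edges. It does not determine $\xi_2$, for which the conjecture remains open. For computations of $\xi_2$ it shows that the usual choice $E=t=0$ is singular, and that for $t\neq0$ the best connected states lie near $E=12t$.

\section{Appendix: reduction to the ring}

We prove (i) and (ii). The ingredients are the Pr\"ufer expansion \cite{pf} and fractional moments \cite{am,aiz}, applied after removing the second-neighbor hopping.

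Fix a bulk energy $\lambda=e(k)$ and an open segment $1,\dots,n$ with $n\ge\xi\ell$. On it $h-\lambda=D^T{\cal J}D$, where $(D\psi)_x=\psi_x+r_x\psi_{x+1}$ and ${\cal J}$ is symmetric and tridiagonal, with ${\cal J}_{xx}=d_x$ and ${\cal J}_{x,x+1}=b_x$. Comparing entries, with $r_0=r_1=0$, gives
\[
d_x=\epsilon_x-\lambda-d_{x-1}r_{x-1}^2-2b_{x-1}r_{x-1},\qquad
b_x=1-tr_{x-1}-d_xr_x,\qquad r_{x+1}=t/b_x .
\]
After eliminating $r$, the pair $(b_x,d_x)$ depends on its two predecessors with derivatives $O(t)$. The recursion is thus a contraction, with $b_x=1+O(t)$. It forgets its initial values to accuracy $W^3$ after $O(\ell)$ sites. At $\epsilon=0$ its fixed point has $d=-2b\cos k$, because the symbol of $h-\lambda$ vanishes at $k$. Beyond these first sites, the solution of ${\cal J}\phi=0$ started at the left end obeys
\[
\phi_{x+1}+\phi_{x-1}=(2\cos k-\epsilon_x+\alpha_x)\phi_x+\alpha'_x\phi_{x-1}.
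\]
Both $\alpha_x$ and $\alpha_x'$ have the form $\sum_{0\le j\le C\ell}c_j\epsilon_{x-j}+O(|t|W^2+W^3)$, with nonrandom $c_j=O(|t|2^{-j})$.

Put $\phi_x=R_x\sin\theta_x$, $\phi_{x-1}=R_x\sin(\theta_x-k)$ and $v_x=\epsilon_x/\sin k$. The phase $\theta_x$ depends only on the $\epsilon_y$ with $y<x$. Without $\alpha,\alpha'$ we have, up to $O(W^3)$,
\begin{align*}
\ln(R_{x+1}/R_x)&=-\tfrac12v_x\sin2\theta_x+\tfrac18v_x^2(1-2\cos2\theta_x+\cos4\theta_x),\\
\theta_{x+1}-\theta_x&=k+v_x\sin^2\theta_x+v_x^2\sin^3\theta_x\cos\theta_x .
\end{align*}
The terms $\alpha,\alpha'$ add $O(|t|W^2)$, and products of $c_j\epsilon_{x-j}$ with trigonometric polynomials in $\theta_x$. In these we replace $\theta_x$ by $\theta_{x-j}+jk$, at a further cost $O(|t|W^2)$. All terms linear in $\epsilon$ then sum to martingales. So do the fluctuations of $v_x^2$ about its mean $v^2\asymp W^2$.

Denote by a bar the average over a stretch of at least $n/3$ sites. Fix a small $\delta_0$ and take $t_0\le\delta_0$. By Azuma's inequality the martingales contribute $O(\delta_0W^2)$ to such averages, except with probability $Ce^{-cW^2n}$. Also $\overline{e^{2i\theta}}=O(W)$, since $e^{2ik}$ stays away from $1$. The growth rate of $R$ is therefore $\frac18v^2[\upsilon+O(\delta_0)]$, where $\upsilon=1+\overline{\cos4\theta}\ge0$. Summing the increments of $e^{4i\theta_x}$ gives
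\[
(e^{-4ik}-1)\,\overline{e^{4i\theta}}=v^2\,\overline{e^{4i\theta}(4i\sin^3\theta\cos\theta-8\sin^4\theta)}+O(\delta_0W^2).
\]
Suppose $\upsilon$ is small. Then $e^{4i\theta}=-1$ and $\sin^4\theta=1/4$, up to mean errors $O(\sqrt\upsilon)$. Hence $1-e^{-4ik}$ has modulus $O(W^2)$ and real part $v^2[2+O(\sqrt\upsilon+\delta_0)]$. This is impossible, because its real part equals half its squared modulus. So $\upsilon\ge c$, and $R$ grows at a rate at least $cW^2$ throughout the bulk, including the band center.

Let $G_n$ be the Green function of the segment, and $\psi=G_n(\cdot,y)$ with $y\in\{n-1,n\}$. Since $D^T$ is lower triangular, ${\cal J}D\psi$ vanishes on $x\le n-2$. So $D\psi$ is proportional to $\phi$ on $x\le n-1$. Use the growth of $R$ from each $x\le n/2$ to $n-1$, where the first $O(\ell)$ sites cost a factor $W^{-C}$. Inverting $D$, we find
\[
|\psi_1|+|\psi_2|\le W^{-C}e^{-cW^2n}\|G_n\|,
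\]
except with probability $Cne^{-cW^2n}$. Every finite-volume Green function obeys the a priori bound $\langle|G(x,y)|^{1/2}\rangle\le CW^{-1/2}$ \cite{am}. With the Schwarz inequality on the exceptional event, the end-to-end entries satisfy $\langle|G_n|^{1/4}\rangle\le W^{-C}e^{-cW^2n}$.

In the full chain, apply the resolvent identity at both ends of the segment between $x$ and $y$. This expresses $G(x,y)$ as a bounded number of products of three Green functions, one of which is an end-to-end entry. H\"older's inequality gives
\[
\langle|G(x,y;\lambda)|^{1/8}\rangle\le W^{-C}e^{-cW^2|x-y|}.
\]
For $|x-y|\le2\xi\ell$ this follows directly from the a priori bound.

Define ${\cal Q}(x,y)=\sum_{\nu\in{\rm bulk}}|A_x^{(\nu)}|^{15/8}|A_y^{(\nu)}|^{1/8}$. If $\epsilon_x$ is changed to $\epsilon_x'$, an eigenstate at energy $\lambda$ has $\epsilon'_x-\epsilon_x=-1/G(x,x;\lambda)$, $A_y/A_x=G(y,x;\lambda)/G(x,x;\lambda)$ and $d\lambda=A_x^2\,d\epsilon_x'$. Changing variables as in Ref.~\cite{aiz}, and using $|\epsilon_x'-\epsilon_x|\le W$, we get
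\[
\langle{\cal Q}(x,y)\rangle\le W^{-7/8}\int_{\rm bulk}\langle|G(x,y;\lambda)|^{1/8}\rangle\,d\lambda .
\]
By Markov's inequality, the sum of ${\cal Q}(x,y)$ over $x\in\Lambda$ and $|y-x|\ge\xi\ell^2$ is typically below $e^{-c\ell^2}$.

A nonresident SPE has $\sum_{y\notin\Lambda}|A_y|^{1/8}\ge1/2$. The total weight of such bulk states at $x$ is thus at most $2\sum_{y\notin\Lambda}{\cal Q}(x,y)$, which proves (ii).

A resident SPE has $A_x^2\ge1/(2V)$ at some $x\in\Lambda$. Its norm outside the central $2V$ sites is therefore $O(e^{-c\ell^2})$, and it solves the ring problem to that accuracy. By Minami's estimate \cite{minami}, an interval of length $d$ contains two ring levels with probability at most $C(Vd/W)^2$. Typically, then, all level spacings of the ring exceed $e^{-\ell^{3/2}}$. Each resident SPE is consequently negligibly close to a single ring eigenstate, and orthogonality makes this assignment one-to-one. This proves (i).

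\end{document}
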